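\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Computational limits of low-density separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many semisupervised classifiers assume that the decision boundary is a hyperplane whose distance from the data is at least $\gamma$. When the marginal distribution admits only one such hyperplane, a single label determines the classifier, whereas the perceptron uses of order $1/(\gamma^2\varepsilon)$ labels to reach error $\varepsilon$. We ask how much of this saving an efficient algorithm can collect. Under the exponential time hypothesis, we show that in the worst case it collects at most a constant factor. Every learner with running time $2^{c/\gamma^2}$ needs $c/(\gamma^2\varepsilon)$ labels, even if it knows the marginal exactly and may output an arbitrary classifier. With $c/\gamma^2$ labels it barely improves on a coin toss. This answers, for the margin assumption, a question of Blum and Balcan on efficient semisupervised learning. A nearly matching bound for polynomial-time learners holds unless the polynomial hierarchy collapses.
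\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be a labeled sample, with $X_i$ in the unit ball of $\R^D$ and $Y_i\in\{-1,1\}$, and imagine that unlabeled draws from the marginal $P_X$ are available in any quantity. To convert these draws into a saving of labels, one needs an assumption that ties $Y$ to $P_X$. A standard choice is \emph{low-density separation}: the decision boundary is a hyperplane, and the slab of half-width $\gamma$ around it contains no data. This is the principle behind the transductive support vector machine [Vapnik (1998), Joachims (1999)].

The possible saving is very large. Think of a cloud of unlabeled points through which only one empty slab can be passed. The cloud shows where the boundary is, and one label tells us which side is positive. The perceptron, which ignores the cloud, has error of order $1/(\gamma^2n)$ after $n$ labels.

The difficulty is that the slab has to be found. This is a nonconvex problem, and it is NP-hard. But that fact says little about learning. A learner may output a classifier that is not linear, it may err on part of the distribution, and it has labels to guide its search. One might hope that a moderate number of labels, say $1/\gamma$, makes the search easy.

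Balcan and Blum (2010) gave a general framework for assumptions of this kind. They call a hypothesis $\varepsilon$-\emph{compatible} with $P_X$ if it violates the assumption on mass at most $\varepsilon$, and they bound the number of labels in terms of the size of the set of such hypotheses. The margin assumption is one of their basic examples. Blum and Balcan (2007) posed the open problem of when bounds of this type can be achieved in polynomial time. We settle this problem for the margin assumption, conditionally on the exponential time hypothesis (ETH), and we determine the worst-case number of labels up to a constant factor.

Our contributions are as follows:
\begin{enumerate}
\item[(1)] We embed a uniquely satisfiable formula with $N$ variables and $O(N)$ clauses in a distribution with margin of order $N^{-1/2}$ that has only one compatible hyperplane. The embedding tolerates a constant fraction of margin violations, and it does not use probabilistically checkable proofs.
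\item[(2)] We show that learners running in subexponential time need as many labels on such distributions as the perceptron, up to a constant factor.
\item[(3)] We show that the bound holds for error arbitrarily close to $1/2$, and for learners that may request labels at points of their choice.
\item[(4)] We obtain nearly the same exponent for polynomial-time learners from the assumption $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.
\end{enumerate}

Here is a summary of the main bounds. Section~\ref{sec:def} introduces a class $\cP(\gamma,\varepsilon)$ of distributions for which the true hyperplane is the only $\varepsilon$-compatible one. The goal is error at most $\varepsilon$, with probability $3/4$, uniformly over this class.
\begin{enumerate}
\item[(1)] (Theorem~\ref{thm:upper}(a).) A semisupervised estimator that solves $(2/\varepsilon)^{O(1/\gamma^2)}$ convex programs reaches the goal with
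\begin{equation} n=1. \end{equation}
\item[(2)] (Theorem~\ref{thm:upper}(b).) An efficient supervised estimator reaches it with
\begin{equation} n=\lceil 4/(\gamma^2\varepsilon)\rceil. \end{equation}
\item[(3)] (Theorem~\ref{thm:lower} and Corollary~\ref{cor:compare}.) Under ETH there is a constant $c>0$ such that, for $2^{-c/\gamma^2}\le\varepsilon\le c$, a learner that knows $P_X$ and runs in time $2^{c/\gamma^2}$ requires
\begin{equation} n>c/(\gamma^2\varepsilon). \end{equation}
\end{enumerate}
Thus a learner must either pay a constant fraction of the supervised price in labels or spend exponential time.

\begin{remark}
Some complexity assumption is unavoidable. If $\mathsf P=\mathsf{NP}$, the empty slab can be found in polynomial time and one label suffices.
\end{remark}

\emph{Related work.}
Ben-David, Lu and P\'al (2008) conjectured that, without an assumption linking the labels to $P_X$, knowledge of $P_X$ saves only a constant factor in labels. Information-theoretic separations for particular classes were later found by Darnst\"adt, Simon and Sz\"or\'enyi (2013) and Golovnev, P\'al and Sz\"or\'enyi (2019). Our result is a computational counterpart of that conjecture, in a setting where the link is as strong as it can be.

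Less is known about computation. The specific problems in Blum and Balcan (2007) concern disjunctions and co-training; see Balcan et al.\ (2013) for algorithms for disjunctions. Ben-David et al.\ (2009) studied consistent estimation of low-density hyperplanes and left its complexity open. Three works are closest to ours. Karnin et al.\ (2012) proved that maximizing the margin over unlabeled points is NP-hard to approximate within some constant, and that the exponential dependence on $1/\gamma^2$ is essentially necessary for this optimization problem. They do not treat prediction from labels or promise a unique solution. Azar and Nadler (2024) gave lower bounds for semisupervised sparse Gaussian classification in the low-degree framework. Dughmi and Pour (2026) showed that learning with a known marginal can be intractable when a specially built class is accessed only through an empirical risk minimization oracle. We know of no earlier lower bound on the labels needed by general efficient learners under low-density separation.

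Several ingredients of our proof have earlier sources. Karnin et al.\ (2012) use the norm constraint and the coordinate vectors to force a normal vector to be nearly Boolean. Lemma~\ref{lem:expander} is a version modulo two of the $\ell_1$ inequality for expanders of Berinde et al.\ (2008). Thin one-dimensional pieces of the support, each carrying one bit of the labeling, appear in the supervised lower bound of Azizyan, Singh and Wasserman (2013), and we use such pieces to obtain condition (C3) below. Simulating an oracle by guessing its answers is familiar from clustering with queries [Ailon et al.\ (2018)]. Blanc et al.\ (2025) encode NP witnesses by error-correcting codes to obtain sample--time tradeoffs for specially built classes. The main new step is Claim~2 in Section~\ref{sec:hard}, where the norm constraint and a guessed vector of linear measurements force every compatible hyperplane to be exactly the true one.

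\emph{Outline.}
Section~\ref{sec:def} describes the model. Section~\ref{sec:tools} collects three combinatorial lemmas, and Section~\ref{sec:upper} gives the two upper bounds. The hard distributions and the main lower bound are in Section~\ref{sec:minimax}. Section~\ref{sec:ph} replaces ETH by a different hypothesis. We close with a discussion in Section~\ref{sec:disc}.

\section{Definitions}\label{sec:def}

A distribution $P$ is specified by a marginal $P_X$ on the unit ball of $\R^D$ and a unit vector $w^*$. The label of $x$ is $\sign\ip{w^*}{x}$, where $\sign 0=1$. The error of a classifier $h:\R^D\to\{-1,1\}$ is $\err_P(h)=P(h(X)\ne Y)$. For $w\in\R^D$ and $t>0$, let
\begin{equation}
U_t(w)=P_X\bigl(|\ip{w}{X}|<t\bigr).
\end{equation}
A vector $w$ is $\varepsilon$-compatible if $\|w\|\le1$ and $U_\gamma(w)\le\varepsilon$.

Throughout, $\gamma^{-2}$ is an integer. Let $\cP(\gamma,\varepsilon)$ consist of the distributions for which $D\le\gamma^{-2}$, $P_X$ is symmetric about the origin, and the following conditions hold:
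\begin{enumerate}
\item[(C1)] $U_\gamma(w^*)=0$.
\item[(C2)] The only $\varepsilon$-compatible vectors are $w^*$ and $-w^*$.
\item[(C3)] Every unit vector $w$ either splits the support of $P_X$ into the same two sets as $w^*$, or satisfies $U_t(w)\ge\varepsilon\gamma^2t$ for all $0<t\le1$.
\end{enumerate}
Symmetry makes the two classes balanced. Condition (C2) says that the set of compatible hypotheses is as small as possible. Condition (C3) says that the marginal identifies the classes even if $\gamma$ is unknown: any hyperplane through the origin that gives a different split passes through the data, and every slab around it has mass at least proportional to its width. Each of these requirements shrinks the class, and so strengthens a lower bound.

Call a marginal \emph{explicit} if it is a finite mixture, with rational weights, of point masses and uniform distributions on line segments, all with rational coordinates. A \emph{learner with known marginal} is a randomized algorithm that receives $\gamma$, $\varepsilon$, the list of components and weights of an explicit $P_X$, and $n$ independent labeled examples. Each example is presented by naming its component and supplying, on request, the binary digits of its position in that component. Such a learner can generate unlabeled data for itself. It outputs a program for a classifier $\hat h$, which need not be linear. The learner \emph{runs in time $T$} if its own computation, and each evaluation of $\hat h$, takes at most $T$ steps.

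We use the randomized form of ETH: for some $\eta>0$, no bounded-error randomized algorithm decides 3-SAT on $N$ variables in time $O(2^{\eta N})$.

\begin{remark}
As usual, ETH only excludes algorithms that work at every large input size. The lower bounds therefore hold along a sequence $\gamma\to0$, which may depend on the learner.
\end{remark}

\emph{Other notation.}
We write $[d]=\{1,\ldots,d\}$, $\|\cdot\|$ for the Euclidean norm, and $[x,y]$ for the segment joining two points. For $y\in\R$, let $|y|_*$ be the distance from $y$ to the nearest even integer. This function is even, has period two, satisfies the triangle inequality, and obeys $|y|_*\le|y|$ with equality on $[-1,1]$. Truth values are coded as $1$ (true) and $-1$ (false). Our algorithms sample from finite distributions with rational probabilities; implementing this with fair coins has a negligible effect on the estimates below.

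\section{Formulas, expanders and codes}\label{sec:tools}

\subsection{Uniquely satisfiable formulas}

\begin{lemma}\label{lem:eth}
Assume ETH. There are constants $\beta_0\in(0,1)$ and $C_0$ such that no randomized algorithm with running time $2^{\beta_0N}\poly(N)$ has the following property: for all large $N$, given a uniquely satisfiable 3-CNF formula with $N$ variables and at most $C_0N$ clauses, it finds the solution with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the infimum of the $\eta$ for which satisfiability of 3-CNF formulas with at most one solution can be decided in randomized time $O(2^{\eta N})$. Calabro et al.\ (2008) proved that ETH implies $\sigma>0$. Put $\beta_0=\sigma/3$. The sparsification lemma [Impagliazzo, Paturi and Zane (2001)] gives a constant $C_0$ such that any 3-CNF formula can be written, in time $2^{\beta_0N}\poly(N)$, as a disjunction of at most $2^{\beta_0N}$ 3-CNF formulas in the same variables, each with at most $C_0N$ clauses. If the original formula has exactly one solution, so does one of the new formulas. Running the supposed algorithm on each of them, and checking its answers, would give $\sigma\le2\sigma/3$.
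\end{proof}

We convert formulas to linear equations. Pad short clauses by repeating a literal. For each clause, with literals $\ell_1,\ell_2,\ell_3$, introduce two new variables $p,p'\in\{-1,1\}$ and the equation
\[
\ell_1+\ell_2+\ell_3-p-2p'=2 .
\]
This has exactly one solution $(p,p')$ if the clause is true, and none if it is false. So a uniquely satisfiable formula yields a system
\begin{equation}\label{eq:system}
Bz=2\cdot\mathbf 1
\end{equation}
with exactly one solution $z\in\{-1,1\}^d$, where $d$ is the number of variables plus twice the number of clauses. Each row of $B$ has $\ell_1$ norm at most $6$, and $Bz'$ has even entries for every $z'\in\{-1,1\}^d$.

\subsection{An expander inequality modulo two}

Let $r\le d$ and $k=\lfloor r^2/(42000\,d)\rfloor$, and suppose that $k\ge1$. Let $A$ be a random $32r\times d$ matrix of zeros and ones, formed as follows. The rows are divided into $32$ bands of $r$ rows. Each column has a single one in each band, and the positions are uniform and independent.

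\begin{lemma}\label{lem:expander}
With probability at least $2/3$, for every $v\in\R^d$ and every $S\subset[d]$ with $|S|\le k$,
\begin{equation}\label{eq:expander}
\sum_j|(Av)_j|_*\ \ge\ 28\sum_{i\in S}|v_i|_*-4\sum_{i=1}^d|v_i|_* .
\end{equation}
Moreover, for every $A$, all the vectors $Az$ with $z\in\{-1,1\}^d$ lie in a product set of size at most $(1+d/r)^{32r}$ that can be read off from $A$.
\end{lemma}

\begin{proof}
For a set $T$ of columns, let $\Gamma(T)$ be the set of rows having a one in some column of $T$. We first show that, with probability at least $2/3$,
\begin{equation}\label{eq:expansion}
|\Gamma(T)|\ge30|T|\qquad\text{whenever }|T|\le2k .
\end{equation}
Fix $T$ of size $j$ and reveal its $32j$ ones in turn. Given the past, each falls in a row already used with probability at most $j/r$. If \eqref{eq:expansion} fails for $T$, this happens at least $2j$ times. So the probability that some set of size $j\le2k$ fails is at most
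\[
\binom dj\binom{32j}{2j}\Bigl(\frac jr\Bigr)^{2j}\le\Bigl(\frac{256e^3dj}{r^2}\Bigr)^j\le4^{-j}.
\]
These bounds sum to at most $1/3$.

Assume \eqref{eq:expansion}. Put $\nu_i=|v_i|_*$ and order the columns so that $\nu_1\ge\cdots\ge\nu_d$. Split them into consecutive blocks $T_0,T_1,\ldots$ of size $k$, the last possibly smaller. For $j\in\Gamma(T_0)$, let $m_j$ be the maximum and $\sigma_j$ the sum of the $\nu_i$ with $A_{ji}=1$. The triangle inequality gives $|(Av)_j|_*\ge2m_j-\sigma_j$.

Let $n_i=|\Gamma([i])|$ and $n_0=0$. Since $n_i\ge30i$ for $i\le k$, summation by parts gives
\[
\sum_{j\in\Gamma(T_0)}m_j=\sum_{i\le k}\nu_i(n_i-n_{i-1})\ge30\sum_{i\le k}\nu_i .
\]
For $l\ge1$, let $E_l$ be the number of ones in the columns $T_l$ and the rows $\Gamma(T_0)$. Then
\[
30(k+|T_l|)\le|\Gamma(T_0\cup T_l)|\le32(k+|T_l|)-E_l ,
\]
so $E_l\le4k$. Also $\max_{T_l}\nu_i\le k^{-1}\sum_{T_{l-1}}\nu_i$. Hence
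\[
\sum_{j\in\Gamma(T_0)}\sigma_j\le32\sum_{i\le k}\nu_i+\sum_{l\ge1}E_l\max_{T_l}\nu_i\le32\sum_{i\le k}\nu_i+4\sum_{i=1}^d\nu_i .
\]
Combining the estimates proves \eqref{eq:expander} for $S=T_0$, which maximizes its right-hand side.

Finally, if row $j$ has $d_j$ ones, then $(Az)_j\in\{-d_j,-d_j+2,\ldots,d_j\}$. The $d_j$ have average $d/r$, so $\prod_j(d_j+1)\le(1+d/r)^{32r}$ by the inequality of the arithmetic and geometric means.
\end{proof}

\subsection{A list-decodable encoding}

The next lemma recovers an assignment from a classifier that is only slightly better than chance. It combines a disperser with the Hadamard code, in the manner of Alon et al.\ (1992) and Guruswami and Indyk (2001).

\begin{lemma}\label{lem:code}
Fix $\beta,\delta\in(0,1)$. There is a constant $q$ such that, for all large $N$, one can sample in polynomial time a map $E:\{-1,1\}^N\to\{-1,1\}^M$ with $M\le2^qN$, each coordinate of which is a product of at most $q$ input coordinates, that has the following property with probability at least $1-2^{-N}$. Given any rational $H\in[-1,1]^M$, one can compute in time $2^{2\beta N}$, up to a polynomial factor, a list containing every $a$ with
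\[
\frac1M\sum_{i=1}^MH_iE(a)_i\ge\delta .
\]
\end{lemma}

\begin{proof}
Let $L=\lfloor\beta N/\log_2(1+4/\delta^2)\rfloor\le N$. Choose $L$ blocks $\pi_1,\ldots,\pi_L\in[N]^q$ with independent uniform entries. For $l\in[L]$ and $J\subset[q]$, put $E(a)_{l,J}=\prod_{j\in J}a_{\pi_l(j)}$. The probability that some collection of at least $\delta L/2$ blocks misses more than $\beta N$ indices is at most $2^{L+N}(1-\beta)^{q\delta L/2}$. This is at most $2^{-N}$ if the constant $q$ is large. Suppose that there is no such collection.

Call $v\in\{-1,1\}^q$ a candidate for block $l$ if $2^{-q}\sum_JH_{l,J}\prod_{j\in J}v_j\ge\delta/2$. By Parseval's identity, each block has at most $4/\delta^2$ candidates. If $a$ satisfies the inequality in the lemma, then $(a_{\pi_l(j)})_{j\le q}$ is a candidate for at least $\delta L/2$ values of $l$. Go through all the ways of choosing, for each block, either one candidate or none. There are at most $(1+4/\delta^2)^L\le2^{\beta N}$ ways. Whenever the choices are consistent and leave at most $\beta N$ coordinates unassigned, list all their completions. The list contains $a$.
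\end{proof}

\section{Two estimators}\label{sec:upper}

The first estimator is a hard-margin transductive support vector machine. It takes $m$ unlabeled points $X'_1,\ldots,X'_m$ and finds any $w$ with
\begin{equation}\label{eq:tsvm}
\|w\|\le1,\qquad \min_{i\le m}|\ip{w}{X_i'}|\ge\gamma .
\end{equation}
It then chooses between $w$ and $-w$ using one labeled example. The second estimator runs the perceptron once through $n$ labeled examples, and returns one of the $n$ classifiers used for prediction, chosen at random. The following bounds are standard, and we record them for comparison.

\begin{theorem}\label{thm:upper}
Let $0<\varepsilon<1$ and $P\in\cP(\gamma,\varepsilon)$.
\begin{enumerate}
\item[(a)] Let $m=\lceil C(D/\varepsilon)\log(2/\varepsilon)\rceil$, where $C$ is a large absolute constant. With probability at least $3/4$, the first estimator returns $w^*$. It can be computed by solving $(2/\varepsilon)^{O(1/\gamma^2)}$ convex quadratic programs with at most $m$ constraints.
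\item[(b)] The second estimator has expected error at most $1/(\gamma^2n)$. In particular, if $n\ge4/(\gamma^2\varepsilon)$, its error is at most $\varepsilon$ with probability at least $3/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Slabs in $\R^D$ have VC dimension $O(D)$. By the $\varepsilon$-net theorem [Haussler and Welzl (1987)], with probability at least $3/4$ every slab of mass greater than $\varepsilon$ contains one of the $X'_i$. Every solution of \eqref{eq:tsvm} is then $\varepsilon$-compatible, and so equals $\pm w^*$. A solution exists by (C1).

To find one, add the points one at a time and maintain the list of sign patterns realized with margin $\gamma$ by a vector in the unit ball. Testing a pattern is a convex quadratic program. By Sauer's lemma the list has size at most $(em/D)^D=(2/\varepsilon)^{O(D)}$, and $D\le\gamma^{-2}$.

(b) The perceptron makes at most $\gamma^{-2}$ mistakes [Novikoff (1962)]. The expected number of mistakes is the sum of the expected errors of the $n$ classifiers. The last statement is Markov's inequality.
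\end{proof}

\section{Minimax bounds}\label{sec:minimax}

To prove a lower bound, we turn a learner into an algorithm for satisfiability. The marginal will describe the formula, and the labels will spell out its solution. The reduction cannot compute the labels, but if few of them are informative it can afford to guess them. The work lies in arranging that the distribution belongs to $\cP(\gamma,\varepsilon)$.

\subsection{The hard distributions}\label{sec:hard}

The construction takes a system \eqref{eq:system}, a matrix $A$ as in Lemma~\ref{lem:expander}, a vector $s\in\mathbb Z^{32r}$, a nonempty set $I\subset[d]$, and rational numbers $\theta\in(0,1]$ and $\delta\in(0,1/2]$. Put
\[
b=2\lceil\sqrt d\,\rceil,\qquad\rho=\sqrt{b^2+d},\qquad\gamma=\frac1{5\rho}.
\]
Then $4d\le b^2\le16d$, and $\gamma^{-2}$ is an integer with
\begin{equation}\label{eq:gamma}
125d\le\gamma^{-2}\le425d .
\end{equation}
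Work in $\R^{d+1}$, with standard basis $e_0,\ldots,e_d$. Let $\Pi$ be the orthogonal projection onto
\[
V=\{(b\lambda,u):\ \lambda\in\R,\ u\in\R^d,\ Bu=2\lambda\mathbf 1,\ Au=\lambda s\},
\]
and define
\[
x_0=\frac{\Pi e_0}{5b},\qquad x_i=\frac{\Pi e_i}{5}\quad(i\in[d]).
\]
Consider the $4d$ segments
\begin{equation}\label{eq:segments}
[x_0,\ 5x_0\pm4x_i],\qquad[x_i,\ 4x_i\pm3x_0]\qquad(i\in[d]).
\end{equation}
They lie in the unit ball, because $b\ge2$ and $\Pi$ is a contraction. Draw $X'$ as follows:
\begin{enumerate}
\item[(i)] with probability $\theta(1-\delta)$, $X'=x_i$ for a uniform $i\in I$;
\item[(ii)] with probability $\theta\delta/3$, $X'=x_i$ for a uniform $i\in[d]$;
\item[(iii)] with probability $\theta\delta/3$, $X'$ is uniform on a uniformly chosen segment from \eqref{eq:segments};
\item[(iv)] with the remaining probability $1-\theta+\theta\delta/3$, $X'=x_0$.
\end{enumerate}
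Let $P_X$ be the law of $\xi X'$, where $\xi$ is an independent random sign. This marginal is symmetric and explicit. Its description can be computed in polynomial time from the inputs of the construction, without knowing the solution $z$.

\begin{proposition}\label{prop:class}
Suppose that $z$ is the only solution of \eqref{eq:system} in $\{-1,1\}^d$, that $A$ satisfies \eqref{eq:expander}, and that $s=Az$. Let $P$ have marginal $P_X$ and normal vector $w^*=(b,z)/\rho$. Then $x_0$ has label $1$, $x_i$ has label $z_i$, and
\[
P\in\cP(\gamma,\varepsilon)\qquad\text{for every }0<\varepsilon\le\frac{\theta\delta k}{3d}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:gamma}, $d+1\le\gamma^{-2}$. For any $w\in\R^{d+1}$, write $\Pi w=(b\lambda,u)/\rho$. Then
\begin{equation}\label{eq:coordinates}
\ip{w}{x_0}=\gamma\lambda,\qquad\ip{w}{x_i}=\gamma u_i,\qquad Bu=2\lambda\mathbf 1,\qquad Au=\lambda s .
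\end{equation}
The linear equations thus hold automatically for every $w$. We verify the three conditions in turn.

\medskip
\emph{Claim} 1: (C1) holds, and the labels are as stated.

\smallskip
\emph{Proof}: The unit vector $w^*$ lies in $V$ and has $\lambda=1$, $u=z$. Along a segment of the first type, $\ip{w^*}{x}/\gamma$ runs linearly from $1$ to $1$ or $9$. Along a segment of the second type, it runs from $z_i$ to $z_i$ or $7z_i$.

\medskip
\emph{Claim} 2: (C2) holds.

\smallskip
\emph{Proof}: Suppose that $\|w\|\le1$ and $U_\gamma(w)\le\varepsilon$. The points $\pm x_0$ have total mass at least $\theta\delta/3>\varepsilon$, so $|\lambda|\ge1$. Replacing $w$ by $-w$ if necessary, assume that $\lambda\ge1$. By (ii), the set $S=\{i:|u_i|<1\}$ has at most $k$ elements. Define the total deficit and the total excess of $u$ by
\[
F=\sum_{i\in S}(1-|u_i|),\qquad G=\sum_{i\notin S}(|u_i|-1).
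\]
We will bound $F$ from below and from above.

Since $\|\Pi w\|\le1$, we have $b^2(\lambda^2-1)+\sum_i(u_i^2-1)\le0$. Using $y^2-1\ge2(|y|-1)$ in every term, we get
\begin{equation}\label{eq:budget}
G+b^2(\lambda-1)\le F .
\end{equation}

Next let $z'_i=\sign u_i$ and $v=u-z'$. For $i\in S$ we have $|v_i|_*=1-|u_i|$, and for $i\notin S$ we have $|v_i|_*\le|u_i|-1$. By \eqref{eq:coordinates} and $s=Az$,
\[
Av=(\lambda-1)s+A(z-z').
\]
The entries of $A(z-z')$ are even integers, and $\|s\|_1\le32d\le8b^2$. Hence \eqref{eq:expander} gives
\[
8b^2(\lambda-1)\ \ge\ \sum_j|(Av)_j|_*\ \ge\ 28F-4(F+G).
\]
Together with \eqref{eq:budget}, this yields
\[
24F\le8b^2(\lambda-1)+4G\le8F .
\]
So $F=0$, and then \eqref{eq:budget} forces $G=0$ and $\lambda=1$. Thus $u\in\{-1,1\}^d$ and $Bu=2\cdot\mathbf 1$, which implies $u=z$. We have shown that $\Pi w=w^*$. Since $\|w\|\le1=\|w^*\|$, it follows that $w=w^*$.

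\medskip
\emph{Claim} 3: (C3) holds.

\smallskip
\emph{Proof}: Let $w$ be a unit vector. Suppose first that $\ip{w}{\cdot}$ vanishes somewhere on one of the segments \eqref{eq:segments}. The segment has length at most $2$, so $|\ip{w}{x}|<t$ on at least a fraction $t/2$ of it, for $0<t\le1$. By (iii) and \eqref{eq:gamma},
\[
U_t(w)\ge\frac{\theta\delta}{12d}\cdot\frac t2\ge\varepsilon\gamma^2t .
\]

Otherwise $\ip{w}{\cdot}$ has a constant, nonzero sign on each segment. In particular $\lambda\neq0$, and we may assume that $\lambda>0$. The segments of the first type give $|u_i|<5\lambda/4$, and those of the second type give $|u_i|>3\lambda/4$. With $z'_i=\sign u_i$, we obtain $|u_i/\lambda-z_i'|<1/4$ for every $i$. Therefore each entry of
\[
Bz'-2\cdot\mathbf 1=B(z'-u/\lambda)
\]
has absolute value less than $6/4$. These entries are even integers, so they vanish, and $z'=z$. Thus $w$ and $w^*$ give the same sign to $x_0,\ldots,x_d$, and hence to all the segments and their reflections. These make up the support of $P_X$.
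\end{proof}

\subsection{Semisupervised lower bound}

\begin{theorem}\label{thm:lower}
Assume ETH. For every $\delta\in(0,1/2)$ there is a constant $c>0$, which may be taken to be a power of two no larger than $1/4$, with the following property. Consider any learner with known marginal that runs in time $2^{c/\gamma^2}$ and may also ask for the labels of up to $c/\gamma^2$ points of its choice. There are arbitrarily small $\gamma$ such that, for every $\theta\in\{1,1/2,1/4,\ldots\}$ with $\theta\ge2^{-c/\gamma^2}$, some $P\in\cP(\gamma,c\theta)$ with explicit marginal satisfies
\begin{equation}\label{eq:lower}
\Pr\Bigl(\err_P(\hat h)\le\bigl(\tfrac12-\delta\bigr)\theta\Bigr)<2^{-c/\gamma^2}
\end{equation}
when the learner is given $\varepsilon=c\theta$ and $n=\lfloor c/(\gamma^2\theta)\rfloor$ labeled examples.
\end{theorem}

\begin{proof}
We may assume that $\delta$ is rational. Take $\beta_0$ and $C_0$ from Lemma~\ref{lem:eth}, and put $\beta=\beta_0/4$. Let $\Phi$ be a 3-CNF formula with $N$ variables, at most $C_0N$ clauses and a unique solution $a$. Throughout, $N$ is large.

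Sample the map $E$ of Lemma~\ref{lem:code} with parameters $\beta$ and $\delta$. For each coordinate of $E$, add a new variable to $\Phi$, together with a bounded number of auxiliary variables and clauses that compute it gate by gate. The enlarged formula is still uniquely satisfiable. Convert it to a system \eqref{eq:system}. The solution $z$ of this system contains $E(a)$ on a known set $I$ of coordinates, and
\[
N\le d\le C_1N
\]
for a constant $C_1$ that does not depend on $\Phi$.

Choose a rational constant $\kappa\in(0,1)$ with $32\kappa C_1\log_2(1+2/\kappa)\le\beta$, and sample $A$ with $r=\lfloor\kappa d\rfloor$. Then $k\ge\kappa^2d/10^5$. By Lemma~\ref{lem:expander}, $Az$ belongs to a known set $\Sigma$ of size at most $2^{\beta N}$. Fix a power of two $c$ with
\[
c\le\min\Bigl\{\frac{\delta\kappa^2}{3\cdot10^5},\ \frac{\beta}{4250\,C_1}\Bigr\}.
\]
Let $\gamma$ be as in Section~\ref{sec:hard}, and put $\mu=c/\gamma^2$. By \eqref{eq:gamma}, $1\le\mu\le\beta N/10$.

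Suppose that the theorem fails for this $c$ and some learner. Then for every sufficiently small $\gamma$ there is an admissible $\theta$, which we call \emph{good}, such that the probability in \eqref{eq:lower} is at least $2^{-\mu}$ for all $P\in\cP(\gamma,c\theta)$ with explicit marginal.

For $s\in\Sigma$ and admissible $\theta$, a \emph{trial} consists of the following steps.
\begin{enumerate}
\item[(1)] Construct $P_X$ and draw $n$ points $\xi X'$ from it. If $X'$ came from case (iv), give the point the label $\xi$. Otherwise label it by a fair coin.
\item[(2)] Run the learner for at most $2^\mu$ steps and at most $\mu$ queries, answering the queries by fair coins.
\item[(3)] Compute $H_i=(\hat h(x_i)-\hat h(-x_i))/2$ for $i\in I$, allowing $2^\mu$ steps for each evaluation. Apply Lemma~\ref{lem:code} to $H$, and test whether any assignment on the list satisfies $\Phi$.
\end{enumerate}
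A trial that exceeds these limits is abandoned. Our algorithm performs $\lceil2^{8\mu+3}\rceil$ independent trials for every $s\in\Sigma$ and every admissible $\theta$.

To analyze it, suppose that $E$ and $A$ have the properties in Lemmas~\ref{lem:code} and~\ref{lem:expander}, and consider $s=Az$ and a good $\theta$. Since $c\theta\le\theta\delta k/(3d)$, Proposition~\ref{prop:class} gives a distribution $P\in\cP(\gamma,c\theta)$ with marginal $P_X$.

\medskip
\emph{Claim} 4: With probability at least $2^{-8\mu-1}$, a trial produces $\hat h$ with $\err_P(\hat h)\le(1/2-\delta)\theta$.

\smallskip
\emph{Proof}: Couple the trial with a \emph{true run}, which uses the same points and the same internal randomness of the learner, but correct labels and answers. Let $K$ be the number of points drawn from cases (i)--(iii). It is binomial with mean at most $n\theta\le\mu$, so the Chernoff bound gives $\Pr(K\ge6\mu)\le(e/6)^{6\mu}\le2^{-6\mu}$. Hence, with probability at least $2^{-\mu}-2^{-6\mu}\ge2^{-\mu-1}$, the true run has the required error and $K<6\mu$.

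Condition on any such true run. The labels assigned in case (iv) are correct, and fewer than $7\mu$ other labels and answers are used. The coins reproduce all of them with probability at least $2^{-7\mu}$. When they do, the trial coincides with the true run.

\medskip
\emph{Claim} 5: If $\err_P(\hat h)\le(1/2-\delta)\theta$, the trial finds $a$.

\smallskip
\emph{Proof}: The points $\pm x_i$ have labels $\pm z_i$. Counting only the errors in case (i), we have
\[
\err_P(\hat h)\ge\theta(1-\delta)\,\frac1{|I|}\sum_{i\in I}\frac{1-H_iz_i}2 .
\]
So $|I|^{-1}\sum_{i\in I}H_iz_i\ge\delta/(1-\delta)\ge\delta$. Since $(z_i)_{i\in I}=E(a)$, the list contains $a$.

\medskip
\emph{Completion of the proof.}
By Claims 4 and 5, the algorithm finds $a$ with probability at least
\[
\tfrac23(1-2^{-N})(1-e^{-4})>\tfrac12 .
\]
There are at most $\mu+1$ admissible values of $\theta$, and $n\le\mu2^\mu$. Each trial takes time $2^{\mu+2\beta N}\poly(N)$. The total running time is therefore at most
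\[
2^{\beta N}\cdot2^{8\mu}\cdot2^{\mu+2\beta N}\poly(N)\le2^{\beta_0N}\poly(N).
\]
This contradicts Lemma~\ref{lem:eth}.
\end{proof}

\subsection{Comparison of the bounds}

With $\theta=1$, Theorem~\ref{thm:lower} says that $c/\gamma^2$ labels, whether random or chosen, do not suffice even for error $1/2-\delta$. Smaller values of $\theta$ give the dependence on the accuracy.

\begin{corollary}\label{cor:compare}
Assume ETH. There is a constant $c>0$ such that, for every learner with known marginal that runs in time $2^{c/\gamma^2}$, there are arbitrarily small $\gamma$ with the following property. For every power of two $\varepsilon$ with $2^{-c/\gamma^2}\le\varepsilon\le c$, the learner needs more than $c/(\gamma^2\varepsilon)$ labeled examples to attain error at most $\varepsilon$ with probability $3/4$ on every $P\in\cP(\gamma,\varepsilon)$ with explicit marginal.
\end{corollary}

\begin{proof}
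Let $c_0$ be the constant of Theorem~\ref{thm:lower} for $\delta=1/4$. Take $c=c_0^2$ and $\theta=\varepsilon/c_0$. Then $\theta$ is admissible, $\theta/4\ge\varepsilon$, and $c_0/(\gamma^2\theta)=c/(\gamma^2\varepsilon)$. The bound also applies to smaller samples, since a learner can discard examples.
\end{proof}

By Theorem~\ref{thm:upper}(b), the number of labels in this corollary is optimal up to a constant factor. For fixed $\varepsilon$, Theorem~\ref{thm:upper}(a) shows that the exponent $1/\gamma^2$ in the running time is optimal as well. The class has only two $\varepsilon$-compatible hypotheses. So no polynomial-time learner can use a number of labels bounded by any function of $\varepsilon$ and the number of $\varepsilon$-compatible hypotheses. This answers the question of Blum and Balcan (2007) in the negative for the margin assumption.

\section{A bound from the polynomial hierarchy}\label{sec:ph}

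The reduction above succeeds through repeated guessing. If the guesses are shortened slightly, a single trial already gives a useful conclusion. We use the following theorem of Drucker (2013). Suppose that for some $\eta>0$ a probabilistic polynomial-time algorithm, given any satisfiable Boolean formula of sufficiently large description length $N$, outputs a satisfying assignment with probability at least $2^{-N^{1-\eta}}$. Then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, and so the polynomial hierarchy collapses.

\begin{theorem}\label{thm:ph}
Assume that $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, and fix a rational $\alpha\in(0,1)$. For every polynomial-time learner with known marginal, there are arbitrarily small $\gamma$ and distributions $P\in\cP(\gamma,\gamma^\alpha)$ with explicit marginal such that, with $n=\lfloor\gamma^{-2+\alpha}\rfloor$ labeled examples,
\[
\Pr\bigl(\err_P(\hat h)\le\gamma^\alpha\bigr)<\tfrac12 .
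\]
\end{theorem}

\begin{proof}
Suppose that some learner violates the statement, and let $\Psi$ be a satisfiable formula of length $N$. Add to $\Psi$ a random number of affine equations over $\mathbb F_2$, with a random Toeplitz matrix and a random right-hand side. This family of hash functions is pairwise independent. By the lemma of Valiant and Vazirani (1986), exactly one solution survives with probability $\Omega(1/N)$. Multiplication by a Toeplitz matrix is a polynomial multiplication, so it has circuits of size $N(\log N)^{O(1)}$ [Sch\"onhage (1977)]. Introduce one variable for each gate, and pad with variables whose values are forced. We obtain a system \eqref{eq:system} with $N\le d\le N(\log N)^{O(1)}$. With probability $\Omega(1/N)$ it has a unique solution $z$, and $z$ contains a satisfying assignment of $\Psi$.

Sample $A$ with $r=\lceil d^{1-\alpha/5}\rceil$, so that $k$ is of order $d^{1-2\alpha/5}$. Draw $s$ uniformly from the product set in Lemma~\ref{lem:expander}. It equals $Az$ with probability $2^{-O(d^{1-\alpha/5}\log d)}$. Apply the construction of Section~\ref{sec:hard} with $I=[d]$, $\theta=1$ and $\delta=1/2$. By \eqref{eq:gamma}, $\gamma^\alpha=O(d^{-\alpha/2})$, which is less than $k/(6d)$ for large $d$. So if $z$ is unique, $A$ satisfies \eqref{eq:expander} and $s=Az$, Proposition~\ref{prop:class} gives $P\in\cP(\gamma,\gamma^\alpha)$.

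Run the learner once, within its polynomial time bound, with all $n=O(d^{1-\alpha/2})$ labels chosen by fair coins. With probability at least $2^{-n-1}$, the labels are correct and $\err_P(\hat h)\le\gamma^\alpha$. Each $i$ with $\hat h(x_i)\ne z_i$ contributes at least $1/(4d)$ to the error through case (i). So there are at most $4\gamma^\alpha d=O(d^{1-\alpha/2})$ such indices. Guess their number and their positions, and flip the corresponding values $\hat h(x_i)$. This guess is right with probability $2^{-O(d^{1-\alpha/2}\log d)}$.

Altogether we recover $z$ in polynomial time with probability
\[
2^{-O(d^{1-\alpha/5}\log d)}\ge2^{-N^{1-\alpha/10}}
\]
for large $N$. Drucker's theorem now gives $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\end{proof}

The perceptron attains error $\gamma^\alpha$ with $O(\gamma^{-2-\alpha})$ labels. Since $\alpha$ is arbitrary, the exponent $2$ cannot be improved under this hypothesis either.

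\section{Discussion}\label{sec:disc}

Low-density separation can make the marginal distribution almost completely informative about the labels. We have shown that this information can nevertheless be out of computational reach. On $\cP(\gamma,\varepsilon)$ the statistical cost of learning is one label. Under ETH, the cost for efficient algorithms is of order $1/(\gamma^2\varepsilon)$, which a supervised method already achieves.

These are worst-case results, and our marginals are singular and high dimensional. They do not conflict with the success of semisupervised methods on particular data. They do show that a guarantee for an efficient method must use more than the existence and uniqueness of an empty slab. Additional structure, such as a small number of connected clusters or a parametric form for the classes, is needed.

Two questions remain. First, (C2) refers to the exact margin $\gamma$. For narrower slabs, (C3) guarantees only a mass that is polynomially small in $\gamma$. We do not know whether the sharp bound persists when every hyperplane with large error must have constant mass within distance $\gamma/2$. Second, it would be interesting to rule out a bounded number of labels at fixed $\varepsilon$ under the weaker assumption $\mathsf{NP}\ne\mathsf{RP}$. Our argument does not do this, because it has to guess the vector $Az$.

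\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Ailon, N., Bhattacharya, A., Jaiswal, R. and Kumar, A. (2018). Approximate clustering with same-cluster queries. In \emph{Proc.\ ITCS}.
\item Alon, N., Bruck, J., Naor, J., Naor, M. and Roth, R. M. (1992). Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs. \emph{IEEE Trans.\ Inform.\ Theory} \textbf{38} 509--516.
\item Azar, E. and Nadler, B. (2024). Semi-supervised sparse Gaussian classification: Provable benefits of unlabeled data. arXiv:2409.03335.
\item Azizyan, M., Singh, A. and Wasserman, L. (2013). Density-sensitive semisupervised inference. \emph{Ann.\ Statist.} \textbf{41} 751--771.
\item Balcan, M.-F., Berlind, C., Ehrlich, S. and Liang, Y. (2013). Efficient semi-supervised and active learning of disjunctions. In \emph{Proc.\ ICML}.
\item Balcan, M.-F. and Blum, A. (2010). A discriminative model for semi-supervised learning. \emph{J.\ ACM} \textbf{57}(3).
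\item Ben-David, S., Lu, T. and P\'al, D. (2008). Does unlabeled data provably help? Worst-case analysis of the sample complexity of semi-supervised learning. In \emph{Proc.\ COLT}.
\item Ben-David, S., Lu, T., P\'al, D. and Sot\'akov\'a, M. (2009). Learning low-density separators. In \emph{Proc.\ AISTATS}. arXiv:0805.2891.
\item Berinde, R., Gilbert, A. C., Indyk, P., Karloff, H. and Strauss, M. J. (2008). Combining geometry and combinatorics: A unified approach to sparse signal recovery. In \emph{Proc.\ Allerton Conference}.
\item Blanc, G., Koch, C., Strassle, C. and Tan, L.-Y. (2025). Computational-statistical tradeoffs from NP-hardness. In \emph{Proc.\ FOCS}.
\item Blum, A. and Balcan, M.-F. (2007). Open problems in efficient semi-supervised PAC learning. In \emph{Proc.\ COLT}.
\item Calabro, C., Impagliazzo, R., Kabanets, V. and Paturi, R. (2008). The complexity of Unique $k$-SAT: An isolation lemma for $k$-CNFs. \emph{J.\ Comput.\ System Sci.} \textbf{74} 386--393.
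\item Darnst\"adt, M., Simon, H. U. and Sz\"or\'enyi, B. (2013). Unlabeled data does provably help. In \emph{Proc.\ STACS}.
\item Drucker, A. (2013). Nondeterministic direct product reductions and the success probability of SAT solvers. In \emph{Proc.\ FOCS}.
\item Dughmi, S. and Pour, A. F. (2026). Relatively smart II: Tractable or semi-supervised instance-optimal learning. arXiv:2609.10886.
\item Golovnev, A., P\'al, D. and Sz\"or\'enyi, B. (2019). The information-theoretic value of unlabeled data in semi-supervised learning. In \emph{Proc.\ ICML}.
\item Guruswami, V. and Indyk, P. (2001). Expander-based constructions of efficiently decodable codes. In \emph{Proc.\ FOCS}.
\item Haussler, D. and Welzl, E. (1987). $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput.\ Geom.} \textbf{2} 127--151.
\item Impagliazzo, R., Paturi, R. and Zane, F. (2001). Which problems have strongly exponential complexity? \emph{J.\ Comput.\ System Sci.} \textbf{63} 512--530.
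\item Joachims, T. (1999). Transductive inference for text classification using support vector machines. In \emph{Proc.\ ICML}.
\item Karnin, Z., Liberty, E., Lovett, S., Schwartz, R. and Weinstein, O. (2012). Unsupervised SVMs: On the complexity of the furthest hyperplane problem. In \emph{Proc.\ COLT}. See also arXiv:1107.1358.
\item Novikoff, A. B. J. (1962). On convergence proofs on perceptrons. In \emph{Proc.\ Symposium on the Mathematical Theory of Automata} 615--622.
\item Sch\"onhage, A. (1977). Schnelle Multiplikation von Polynomen \"uber K\"orpern der Charakteristik 2. \emph{Acta Inform.} \textbf{7} 395--398.
\item Valiant, L. G. and Vazirani, V. V. (1986). NP is as easy as detecting unique solutions. \emph{Theoret.\ Comput.\ Sci.} \textbf{47} 85--93.
\item Vapnik, V. N. (1998). \emph{Statistical Learning Theory}. Wiley, New York.
\end{list}

\end{document}
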